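\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\one{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Relaxation in the time elapsed neuron network model]{An elementary proof of relaxation for the time elapsed neuron network model in the weak and strong connectivity regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mischler, Qui\~ninao and Weng on the exponential stability of the time elapsed neuron network model for weak and for strong connectivity. It rests on one differential inequality for the $L^1$ distance to the steady state, obtained by following the positive and negative parts of the difference along the characteristics. Neither semigroups, nor spectral theory, nor Doeblin's theorem are needed. The two regimes, with or without delay, are treated at once, with explicit constants which do not depend on the initial datum.
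\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In the time elapsed model studied in \cite{PPS1,PPS2,MW,MQW}, a neuron is described by the time $x\ge0$ since it last fired. The density $f=f(t,x)\ge0$ of the population evolves according to
\begin{subequations}\label{eq:model}
\begin{align}
&\partial_t f+\partial_x f+k(x,\lambda m(t))f=0,\qquad f(t,0)=p(t),\quad f(0,x)=f_0(x),\label{eq:f}\\
&p(t)=\int_0^\infty k(x,\lambda m(t))f(t,x)\dd x,\qquad m(t)=\int_{[0,\infty)}p(t-y)\,b(\mathrm{d}y).\label{eq:pm}
\end{align}
\end{subequations}
Here $k$ is the firing rate, $\lambda\ge0$ is the connectivity, $p$ is the discharge and $m$ is the activity felt by the neurons. The delay distribution $b$ is a probability measure on $[0,\infty)$, and $b=\delta_0$ is the {\it case without delay}. We write $\langle h\rangle:=\int_0^\infty h\dd x$, and we always take $f_0\ge0$ with $\langle f_0\rangle=1$. A steady state is a couple $(F,M)$ such that
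\begin{equation}\label{eq:steady}
F'+k(x,\lambda M)F=0,\qquad F(0)=M>0,\qquad \langle F\rangle=1.
\end{equation}

\smallskip
The aim of this note is to give an elementary proof of the main result of Mischler, Qui\~ninao and Weng \cite[Theorem~1.3]{MQW}: when $\lambda$ is small or large, $f(t)$ converges exponentially fast to the steady state.

\smallskip
We assume that $k$ is a Borel function and that, for some constants $\kappa,\sigma,k_1>0$,
\begin{equation}\label{hyp:k}
\kappa\,\one_{x\ge\sigma}\le k(x,\mu)\le k_1,\qquad\forall\,x,\mu\ge0.
\end{equation}
In \cite{MQW}, the rate is nonnegative, bounded and nondecreasing in both variables, and $k_0:=\lim_{x\to\infty}k(x,0)>0$. This gives \eqref{hyp:k} with $\kappa=k_0/2$ and $\sigma$ large.

The two regimes are governed by the assumptions of \cite{MQW} on the inequality
\begin{equation}\label{hyp:lip}
\int_0^\infty|k(x,\lambda\mu)-k(x,\lambda\nu)|\dd x\le\xi\,|\mu-\nu|,
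\end{equation}
where $\xi>0$ is a fixed constant:
\begin{itemize}
\item[{\bf (W)}] for any $\mu_0>0$, there is $\lambda_0'>0$ such that \eqref{hyp:lip} holds for all $\mu,\nu\in(0,\mu_0)$ and $\lambda\in(0,\lambda_0')$;
\item[{\bf (S)}] for any $\mu_\infty>0$, there is $\lambda_\infty'>0$ such that \eqref{hyp:lip} holds for all $\mu,\nu>\mu_\infty$ and $\lambda>\lambda_\infty'$.
\end{itemize}
They allow for the step function rates $k=\one_{x>\theta(\mu)}$ of \cite{PPS1,PPS2}. Concerning the delay, we only ask that
\begin{equation}\label{hyp:b}
\exists\,\delta>0,\qquad\int e^{\delta y}\,b(\mathrm{d}y)<\infty,
\end{equation}
which includes $b=\delta_0$. For $t<0$, the discharge $p(t)$ is any given Borel function with values in $[0,k_1]$; it is zero in the construction of \cite{MQW}.

\smallskip
By a solution we mean a function $0\le f\in C([0,\infty);L^1(\R_+)\text{-weak})$ with $f(0)=f_0$, together with Borel functions $p,m\ge0$ satisfying \eqref{eq:pm} for all $t\ge0$, such that
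\[
\int_0^\infty\!\!\int_0^\infty f\,\bigl(\partial_t\varphi+\partial_x\varphi-k(x,\lambda m(t))\varphi\bigr)\dd x\dd t+\int_0^\infty p(t)\varphi(t,0)\dd t=0
\]
for all $\varphi\in C^1_c((0,\infty)\times[0,\infty))$. The existence of solutions is a separate statement \cite[Theorem~1.1]{MQW}, which we neither use nor reprove. The results below hold for every solution, and so for the ones built there.

\smallskip
We first state a quantitative criterion. It involves the two quantities
\begin{equation}\label{def:cl}
c:=\kappa\,e^{-k_1\sigma},\qquad
\ell(\lambda):=\sup_{c/2\le\nu<\mu\le k_1}\frac{\|k(\cdot,\lambda\mu)-k(\cdot,\lambda\nu)\|_{L^1}}{\mu-\nu}.
\end{equation}

\begin{theo}\label{th:quant}
Assume \eqref{hyp:k}, and let $a\in(0,c/2]$ and $\lambda\ge0$ satisfy
\begin{equation}\label{hyp:small}
\int e^{ay}\,b(\mathrm{d}y)\le2,\qquad \ell(\lambda)\le\frac{c}{36\,k_1^2}.
\end{equation}
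Then there is exactly one steady state $(F_\lambda,M_\lambda)$, and every solution to \eqref{eq:model} satisfies
\begin{equation}\label{eq:quant}
\|f(t)-F_\lambda\|_{L^1}\le\frac{100\,k_1}{c}\,e^{-at},\qquad\forall\,t\ge0.
\end{equation}
\end{theo}

We have not tried to optimize the constants or the rate. The main result follows by a rescaling.

\begin{theo}\label{th:main}
Assume \eqref{hyp:k}, {\bf (W)}, {\bf (S)} and \eqref{hyp:b}. There exist $\lambda_0,\lambda_\infty>0$ and $C\ge1$ depending only on $k$, and $\alpha<0$ depending only on $k$ and $b$, with the following property. For any $\lambda\in(0,\lambda_0)\cup(\lambda_\infty,\infty)$, there is exactly one steady state $(F_\lambda,M_\lambda)$, and every solution to \eqref{eq:model} satisfies
\[
\|f(t)-F_\lambda\|_{L^1}\le C\,e^{\alpha t},\qquad\forall\,t\ge0.
\]
\end{theo}

This contains the three cases of \cite[Theorem~1.3]{MQW}. Several assumptions made there play no role in our proof: the monotonicity of $k$, the smallness of $\xi$, the absolute continuity of $b$ in the case with delay, the boundedness and the moment of $f_0$, and the condition $\langle k(\cdot,0)f_0\rangle>0$.

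\smallskip
The idea is the following. The positive and negative parts of $f-F$ have the same mass $d(t)$. At each time, one of them receives nothing at the boundary $x=0$, so that $d$ decreases at the rate at which that part fires. On the other hand, any nonnegative population fires at a rate at least $c$ times the mass it had $\sigma$ units of time earlier. Hence $d'(t)\le-c\,d(t-\sigma)\le-c\,d(t)$, up to an error due to the nonlinearity.

\smallskip
For step function rates, relaxation was first proved by Pakdaman, Perthame and Salort \cite{PPS1,PPS2} with a Lyapunov functional adapted to those rates. The proofs for general rates in \cite{MW,MQW} rely on Weyl's and spectral mapping theorems for semigroups. The simplest earlier approach we know under \eqref{hyp:k} is that of Ca\~nizo and Yolda\c{s} \cite{CY} (see also Gabriel \cite{G}), extended to delays by C\'aceres, Ca\~nizo and Torres \cite{CCT}. It is written for rates which are Lipschitz in $\mu$ uniformly in $x$, and \cite{CCT} indicates that it adapts to conditions such as \eqref{hyp:lip}. In that approach, one builds the linear semigroup on a space of measures, proves a minorization condition, deduces a spectral gap from Doeblin's theorem, writes Duhamel's formula with a Dirac source, and concludes with comparison principles for Volterra inequalities. Here the first four steps are replaced by Lemmas~\ref{lem:fire} and~\ref{lem:diff}, which are direct computations on the nonlinear equation. The last step becomes a weighted supremum bound, in the classical manner of Halanay \cite{H}, which is the same for all $b$.

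\smallskip
The computation closest to ours is due to Perthame, Rieutord and Salort \cite[Section~3]{PRS}. They differentiate $\|f-F\|_{L^1}$, with the splitting of the nonlinear term that we use below, and they obtain exponential decay for a weak nonlinearity and a discrete delay. They assume for this that $k$ is bounded below by a positive constant, which excludes a refractory period and in particular the step function rates. For the linear renewal equation, a direct entropy proof of exponential decay, based on invariants of the equation, goes back to Gwiazda and Perthame \cite{GP}. The cancellation between two parts of equal mass is also what drives Doeblin's theorem, and Lemma~\ref{lem:fire} for $h=f$ is the lower bound on the discharge found in \cite[Section~2]{MQW}. Our contribution is to observe that this lower bound, applied to $(f-F)_\pm$, already gives the convergence.

\medskip
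Section~\ref{sec:prelim} collects standard facts on characteristics and steady states. The differential inequality is derived in Section~\ref{sec:diff}, and the two theorems are proved in Section~\ref{sec:proof}.

\section{Solutions and steady states}
\label{sec:prelim}

From now on, we assume \eqref{hyp:k}. Since $\kappa\le k_1$, we have
\begin{equation}\label{eq:c}
c\le k_1,\qquad c\sigma\le k_1\sigma e^{-k_1\sigma}\le1/e,\qquad c\,(\sigma+1/\kappa)=(1+\kappa\sigma)e^{-k_1\sigma}\le1.
\end{equation}

\subsection{Characteristics}
Given a solution $f$, we set $q(t,x):=k(x,\lambda m(t))$ and we consider the equation
\begin{equation}\label{eq:h}
\partial_th+\partial_xh+q\,h=\rho,
\end{equation}
where $\|h(t)\|_{L^1}$, $\|\rho(t)\|_{L^1}$ and $h(t,0)$ are locally bounded in $t\ge0$. We understand it along the characteristics: on almost every half-line $x-t=z$ of the quadrant, $h$ is locally absolutely continuous, up to the endpoint, with derivative $\rho-qh$. Integrating along these half-lines and then in $z$, we see that $\langle h(t)\rangle$ is locally Lipschitz and
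\begin{equation}\label{eq:balance}
\frac{\mathrm{d}}{\mathrm{d}t}\langle h\rangle=h(t,0)-\langle qh\rangle+\langle\rho\rangle\qquad\text{for a.e. }t>0.
\end{equation}

The solution $f$ satisfies \eqref{eq:h} in this sense, with $\rho=0$ and $f(t,0)=p(t)$. Indeed, once $f$ is extended by zero to $x<0$, the weak formulation reads $(\partial_t+\partial_x)f=p\,\delta_{x=0}-qf$ on $(0,\infty)\times\R$. For every $t$ and almost every $x$, it follows that
\[
f(t,x)=f_0(x-t)\one_{x>t}+p(t-x)\one_{0\le x<t}-\int_0^t(qf)(s,x-t+s)\dd s,
\]
because both sides are weakly continuous in $t$, agree at $t=0$ and have the same image under $\partial_t+\partial_x$. We take the right-hand side as the representative of $f$. As $p=\langle qf\rangle$, identity \eqref{eq:balance} shows that the mass is conserved, and so
\begin{equation}\label{eq:mass}
\langle f(t)\rangle=1,\qquad p(t),\,m(t)\in[0,k_1],\qquad\forall\,t\ge0.
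\end{equation}

\subsection{Existence of a steady state}
We recall the usual argument, see \cite{PPS1,MW}.

\begin{lem}\label{lem:steady}
If $\ell(\lambda)<\infty$, a steady state exists. Any steady state $(F,M)$ satisfies $c\le M\le k_1$, $0\le F\le k_1$ and $M=\langle k(\cdot,\lambda M)F\rangle$.
\end{lem}

\begin{proof}
Let $K(x,\mu):=\int_0^xk(y,\mu)\dd y$. Problem \eqref{eq:steady} means that $F=Me^{-K(\cdot,\lambda M)}$ and $\Phi(M)=1$, where $\Phi(\mu):=\mu\,\langle e^{-K(\cdot,\lambda\mu)}\rangle$. From $\kappa(x-\sigma)_+\le K\le k_1x$ and \eqref{eq:c}, we get
\[
\mu/k_1\le\Phi(\mu)\le\mu\,(\sigma+1/\kappa)\le\mu/c.
\]
Thus $\Phi(c)\le1\le\Phi(k_1)$, and $\Phi(M)=1$ forces $M\in[c,k_1]$. When $\ell(\lambda)<\infty$, the function $\Phi$ is continuous on $[c,k_1]$ by dominated convergence, so that it takes the value $1$. Finally, $0\le F\le M$, and the last identity follows by integrating \eqref{eq:steady}.
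\end{proof}

\section{A differential inequality}
\label{sec:diff}

No smallness is required in this section. We begin with a lower bound on the discharge of a nonnegative population.

\begin{lem}\label{lem:fire}
If $h\ge0$ satisfies \eqref{eq:h}, then
\[
\langle q(t)h(t)\rangle\ge c\,\langle h(t-\sigma)\rangle-\sup_{t-\sigma\le s\le t}\|\rho(s)\|_{L^1},\qquad\forall\,t\ge\sigma.
\]
In particular, $p(t)\ge c$ for all $t\ge\sigma$.
\end{lem}

\begin{proof}
Along the characteristics, the derivative of $h$ is at least $-k_1h-|\rho|$. For almost every $x>\sigma$, we therefore have
\[
h(t,x)\ge e^{-k_1\sigma}h(t-\sigma,x-\sigma)-\int_0^\sigma e^{-k_1s}|\rho(t-s,x-s)|\dd s.
\]
We insert this in $\langle qh\rangle\ge\kappa\int_\sigma^\infty h\dd x$, and we use $\kappa\int_0^\sigma e^{-k_1s}\dd s\le1$. The last claim is the case $h=f$, $\rho=0$.
\end{proof}

Let now $(F,M)$ be a steady state. We write $Q(x):=k(x,\lambda M)$ and
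\[
d(t):=\frac12\,\|f(t)-F\|_{L^1}\in[0,1],\qquad R(t):=\|(Q-q(t))F\|_{L^1}\in[0,k_1].
\]

\begin{lem}\label{lem:diff}
The function $d$ is locally Lipschitz, and
\begin{align}
d'(t)+c\,d(t)&\le3\sup_{[t-\sigma,t]}R&&\text{for a.e. }t\ge\sigma,\label{eq:key}\\
|p(t)-M|&\le k_1d(t)+R(t)&&\text{for all }t\ge0.\label{eq:pM}
\end{align}
\end{lem}

\begin{proof}
The function $g:=f-F$ satisfies \eqref{eq:h} with source $r:=(Q-q)F$ and boundary value $p-M$. By the chain rule on each characteristic, $g_\pm:=\max(\pm g,0)$ satisfies \eqref{eq:h} with source $\pm r\one_{\pm g>0}$ and boundary value $(p-M)_\pm$. Both sources have $L^1$ norm at most $R$. Moreover, $\langle g\rangle=0$ gives
\[
\langle g_+\rangle=\langle g_-\rangle=d.
\]
For almost every $t$, we may thus compute $d'(t)$ from \eqref{eq:balance} with either $g_+$ or $g_-$. Choosing one whose boundary value vanishes at time $t$, we find
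\begin{equation}\label{eq:min}
d'\le-\min\bigl(\langle qg_+\rangle,\langle qg_-\rangle\bigr)+R.
\end{equation}
Let $t\ge\sigma$ and $R^*:=\sup_{[t-\sigma,t]}R$. Since $d'\le R$ by \eqref{eq:min}, we have $d(t-\sigma)\ge d(t)-\sigma R^*$. Lemma~\ref{lem:fire} and $c\sigma\le1$ then give, for both signs,
\[
\langle q(t)g_\pm(t)\rangle\ge c\,d(t-\sigma)-R^*\ge c\,d(t)-2R^*.
\]
Together with \eqref{eq:min}, this proves \eqref{eq:key}. For \eqref{eq:pM}, we write
\[
p-M=\langle qf\rangle-\langle QF\rangle=\langle qg_+\rangle-\langle qg_-\rangle-\langle r\rangle,
\]
and we note that both numbers $\langle qg_\pm\rangle$ lie in $[0,k_1d]$.
\end{proof}

\section{Cases with and without delay}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:quant}}
Let $(F,M)$ be a steady state given by Lemma~\ref{lem:steady}, and let $f$ be a solution. By \eqref{eq:c} and $a\le c/2$, we have $e^{a\sigma}\le e^{1/(2e)}<4/3$.

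\smallskip\noindent
{\sl Step 1. Bounds on the error $R$.} Let $\tau:=\sigma+a^{-1}\ln4$. Markov's inequality and \eqref{hyp:small} give $b([0,\tau-\sigma])\ge1/2$. Since $p\ge0$, and $p\ge c$ on $[\sigma,\infty)$ by Lemma~\ref{lem:fire}, we get $c/2\le m(t)\le k_1$ for $t\ge\tau$. The definition of $\ell(\lambda)$ and the bound $F\le k_1$ then yield
\begin{equation}\label{eq:R}
R(t)\le k_1\,\ell(\lambda)\,|m(t)-M|\le\frac{c}{36\,k_1}\,|m(t)-M|,\qquad\forall\,t\ge\tau.
\end{equation}
For $0\le t\le\tau$, we simply have $e^{at}R(t)\le k_1e^{a\tau}=4k_1e^{a\sigma}\le6k_1$.

\smallskip\noindent
{\sl Step 2. Closing the estimate.} Fix $T>\tau$ and set $A:=\sup_{0\le t\le T}e^{at}R(t)<\infty$. By \eqref{eq:key}, we have $d'+cd\le4Ae^{-at}$ a.e.\ on $[\sigma,T]$. Integrating, and using $d\le1$ on $[0,\sigma]$ and $c-a\ge c/2$, we obtain
\begin{equation}\label{eq:d}
d(t)\le\Bigl(2+\frac{8A}{c}\Bigr)e^{-at},\qquad 0\le t\le T.
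\end{equation}
From \eqref{eq:pM} and $c\le k_1$, we deduce
\[
|p(t)-M|\le k_1\Bigl(2+\frac{9A}{c}\Bigr)e^{-at},\qquad 0\le t\le T.
\]
This bound also holds for $t<0$, where $|p-M|\le k_1$. Averaging it against $b$, we get
\[
|m(t)-M|\le2k_1\Bigl(2+\frac{9A}{c}\Bigr)e^{-at},\qquad 0\le t\le T,
\]
and \eqref{eq:R} gives $e^{at}R(t)\le c/9+A/2$ on $[\tau,T]$. Hence $A\le\max(6k_1,\,c/9+A/2)$, which forces $A\le6k_1$. Since $T$ is arbitrary, \eqref{eq:d} becomes $d(t)\le50\,(k_1/c)\,e^{-at}$ for all $t\ge0$, and this is \eqref{eq:quant}.

\smallskip\noindent
{\sl Step 3. Uniqueness of the steady state.} By Lemma~\ref{lem:steady}, any steady state $(\tilde F,\tilde M)$ is a constant solution to \eqref{eq:model}, with past discharge $p\equiv\tilde M\in[0,k_1]$. Applying \eqref{eq:quant} to it and letting $t\to\infty$, we find $\tilde F=F$, and so $\tilde M=M$. \qed

\subsection{Proof of Theorem~\ref{th:main}}
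It suffices to check \eqref{hyp:small}. By \eqref{hyp:b} and dominated convergence, the first condition holds for some $a\in(0,c/2]$.

For the second one, fix $\varepsilon\in(0,1]$ such that $\varepsilon\xi\le c/(36k_1^2)$. Let $\lambda_0'$ and $\lambda_\infty'$ be given by {\bf (W)} and {\bf (S)} for $\mu_0:=2k_1$ and $\mu_\infty:=\varepsilon c/4$, and set $\lambda_0:=\varepsilon\lambda_0'$ and $\lambda_\infty:=\varepsilon\lambda_\infty'$. Take $\lambda\in(0,\lambda_0)\cup(\lambda_\infty,\infty)$ and $\mu,\nu\in[c/2,k_1]$. Then $\varepsilon\mu$ and $\varepsilon\nu$ belong to $(\mu_\infty,\mu_0)$, so that \eqref{hyp:lip} applies to the triple $(\lambda/\varepsilon,\varepsilon\mu,\varepsilon\nu)$ and reads
\[
\|k(\cdot,\lambda\mu)-k(\cdot,\lambda\nu)\|_{L^1}\le\varepsilon\xi\,|\mu-\nu|.
\]
Therefore $\ell(\lambda)\le c/(36k_1^2)$, and Theorem~\ref{th:quant} gives the result with $\alpha=-a$ and $C=100\,k_1/c$. \qed

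\end{document}
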